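# A short proof of the equivalence theorem for principal groupoid actions on Fell bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a groupoid $G$ act freely, properly and by isomorphisms on a Fell bundle $\mathcal A$. Hall, Kaliszewski, Quigg and Williams proved that $\mathcal A$ is an equivalence between the semidirect product $S(\mathcal A,G)$ and the quotient $G\backslash\mathcal A$. We prove this by showing that all three bundles are corners of one pullback of $G\backslash\mathcal A$. The equivalence axioms then become the Fell bundle axioms of that pullback. The same picture gives an elementary proof that the two full Fell bundle C\*-algebras are Morita equivalent, without the Muhly–Williams equivalence theorem.

## 1. Introduction

We prove the following theorem. Definitions are recalled in §2, and $[a]$ denotes the orbit $G\cdot a$.

**Theorem** ([HKQW2, Theorem 7.2]). *Let a groupoid $G$ act principally and by isomorphisms on a Fell bundle $p:\mathcal A\to H$.*

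**(a)** *The quotient $G\backslash\mathcal A\to G\backslash H$ is a Fell bundle, and $\mathcal A$ is an $S(\mathcal A,G)$–$G\backslash\mathcal A$ equivalence with operations*

$$
\begin{aligned}
(a,x)\cdot b&=a(x\cdot b) &&\text{if } s(a)=x\cdot r(b),\\
{}_L\langle a,b\rangle&=(a(x\cdot b^*),x) &&\text{if } s(a)=x\cdot s(b),\\
a\cdot[b]&=ab &&\text{if } s(a)=r(b),\\
\langle a,b\rangle_R&=[a^*b] &&\text{if } r(a)=r(b).
\end{aligned}\tag{1}
$$

**(b)** *Suppose that $G$ and $H$ have Haar systems and that the one on $H$ is $G$-invariant. Then $S(H,G)$ and $G\backslash H$ inherit Haar systems, and $C^*(S(H,G),S(\mathcal A,G))$ is Morita equivalent to $C^*(G\backslash H,G\backslash\mathcal A)$.*

**(c)** *Consequently, for the induced action $\alpha$, the crossed product $C^*(H,\mathcal A)\rtimes_\alpha G$ is Morita equivalent to $C^*(G\backslash H,G\backslash\mathcal A)$.*

The other form of this result, [HKQW2, Theorem 7.1], is a special case (§7).

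### Earlier proofs

When $G$ is a group, the theorem is due to Kaliszewski, Muhly, Quigg and Williams [KMQW]. The proof for groupoids in [HKQW2] has five stages:

1. It constructs the quotient and uses a Palais-type theorem to identify $\mathcal A$ with an action Fell bundle.
2. It develops covariant actions, in order to make semidirect products act.
3. It proves separately that the left and right actions on $H$ are principal and form a groupoid equivalence.
4. It checks the bundle equivalence axioms for the explicit formulas.
5. It applies the Muhly–Williams equivalence theorem [MW, Theorem 6.4] and the crossed product isomorphism of [HKQW1].

Duwenig and Li [DL] prove a more general symmetric theorem for self-similar actions. They too build a groupoid equivalence, then a bundle equivalence over it, and then apply [MW]. Duwenig [D] gives a general construction of equivalences from one-sided data, using bundles of compact operators. The equivalence theorem of [MW] rests on a disintegration theorem and on special approximate identities. A recent approach to disintegration is given in [BHM].

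### What is new

Only the proof is new. It makes two simplifications.

*The linking bundle comes first.* Put $T=H^{(0)}$, $U=G\backslash T$ and $\mathcal B=G\backslash\mathcal A$. Triples $(v,b,w)$ with $b\in\mathcal B$ and $v,w\in T\sqcup U$, multiplied like matrix entries, form a pullback of $\mathcal B$. We show that its four corners are

$$
\begin{pmatrix} S(\mathcal A,G)&\mathcal A\\ \mathcal A^*&G\backslash\mathcal A\end{pmatrix}.
$$

All four operations in (1) are then products in one Fell bundle. This removes stages 2–4, and no action of $G\backslash H$ on $T$ has to be constructed. From stage 1 we keep only the quotient and a short coordinate lemma, both proved in §3.

*The equivalence theorem is not needed.* In these coordinates, a Gram matrix and the Cauchy–Schwarz inequality prove (b), with no disintegration and no approximate identities (§6).

To pass from (b) to (c) we quote the same isomorphism as [HKQW2] does. It holds for actions that need not be principal, and says nothing about quotients or equivalences. We do not claim to simplify its proof.

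The ingredients have precedents. The groupoid of triples is the standard blow-up [W]. Linking bundles, built from a given equivalence, appear in [SW], and pullback bundles are used for induction in [IW]. Lemma 1 is the topological core of Palais's theorem as used in [KMQW, HKQW2]. The Gram matrix argument and iterated Cauchy–Schwarz are classical devices from the theories of Hilbert modules and of normed \*-algebras.

## 2. Definitions and quoted facts

Groupoids are second countable, locally compact and Hausdorff, with open range and source maps. Openness is automatic when there is a Haar system.

A *Banach bundle* is a continuous open surjection $p:\mathcal A\to H$ with Banach space fibres $A(h)$, continuous addition and scalar multiplication, and upper semicontinuous norm. In addition, the sets

$$
N(V,\varepsilon)=\{a: p(a)\in V,\ \|a\|<\varepsilon\},\qquad V\ni h\text{ open},\ \varepsilon>0,
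$$

must form a neighbourhood base at $0_h$. As in [MW], bundles are separable; equivalently, their total spaces are second countable.

A *Fell bundle* over a groupoid $H$ also has a continuous associative bilinear multiplication and a continuous involution. These cover multiplication and inversion in $H$, and $(ab)^*=b^*a^*$. The fibres over units are C\*-algebras. Each $A(h)$ is an $A(r(h))$–$A(s(h))$ imprimitivity bimodule with inner products $ab^*$ and $a^*b$. It follows that $\|ab\|\le\|a\|\|b\|$. We write $r(a)=r(p(a))$ and $s(a)=s(p(a))$.

Given a Haar system $\lambda$, the continuous compactly supported sections $\Gamma_c(H,\mathcal A)$ form a normed \*-algebra under convolution, with

$$
\|f\|_I=\sup_t\,\max\Big(\int\|f(h)\|\,d\lambda^t(h),\ \int\|f(h^{-1})\|\,d\lambda^t(h)\Big).
$$

The algebra $C^*(H,\mathcal A)$ is its completion in the norm $\|f\|=\sup\|\pi(f)\|$, where $\pi$ runs over the $I$-norm decreasing \*-representations.

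**Actions.** Let $G$ act continuously on $H$ and $\mathcal A$, with $p$ equivariant and with moment map $\rho:H\to G^{(0)}$.

- The action is *by isomorphisms* if $\rho=\rho\circ r=\rho\circ s$ and each $x\in G$ acts as a Fell bundle isomorphism from the part over $\rho^{-1}(s(x))$ onto the part over $\rho^{-1}(r(x))$.
- It is *principal* if it is free and proper on $H$, that is, if $(x,h)\mapsto(x\cdot h,h)$ is injective and proper.
- A Haar system $\lambda_H$ is *invariant* if $x\cdot\lambda_H^t=\lambda_H^{x\cdot t}$.

In [HKQW1], where $\alpha$ is defined, $\rho$ is also required to be an open surjection. We adopt that convention for (c), but do not need it for (a) or (b).

The *semidirect product* is $S(\mathcal A,G)=\{(a,x):\rho(p(a))=r(x)\}$, with the linear structure and norm of $\mathcal A$ and with

$$
(a,x)(b,y)=(a(x\cdot b),xy)\ \text{ if } s(a)=x\cdot r(b),\qquad (a,x)^*=(x^{-1}\cdot a^*,x^{-1}).
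$$

Its base $S(H,G)$ is defined by the same formulas.

**Equivalences** [MW, §6]. An equivalence of groupoids $H_1,H_2$ is a locally compact Hausdorff space $Z$ with commuting principal actions of $H_1$ on the left and $H_2$ on the right. Each moment map must be an open surjection whose fibres are the orbits of the other action. An equivalence of Fell bundles $\mathcal A_i\to H_i$ is a Banach bundle $p:\mathcal E\to Z$ over such a space, with the following structure.

- **(E1)** There are commuting continuous actions of $\mathcal A_1$ on the left and $\mathcal A_2$ on the right. They are bilinear, associative and submultiplicative in norm, and they cover the actions on $Z$.
- **(E2)** There are sesquilinear maps with ${}_L\langle e,f\rangle\in A_1(h_1)$ when $p(e)=h_1\cdot p(f)$, and $\langle e,f\rangle_R\in A_2(h_2)$ when $p(e)\cdot h_2=p(f)$. Interchanging $e$ and $f$ gives the adjoint, and
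$$
{}_L\langle a\cdot e,f\rangle=a\,{}_L\langle e,f\rangle,\qquad \langle e,f\cdot b\rangle_R=\langle e,f\rangle_R\,b,\qquad {}_L\langle e,f\rangle\cdot g=e\cdot\langle f,g\rangle_R.
$$
- **(E3)** Each fibre of $\mathcal E$ is thereby an imprimitivity bimodule between the corresponding unit fibres.

**Standard facts.** We use the following freely.

- A continuous open surjection is a quotient map, and its pullback along a continuous map is again an open surjection.
- The orbit map of any $G$-space is open, and the orbit space of a proper locally compact Hausdorff $G$-space is locally compact Hausdorff [W, Propositions 2.12 and 2.18].
- The pullback of a Fell bundle along a continuous groupoid homomorphism is a Fell bundle.
- Let $\mathcal E\to X$ be a Banach bundle and $Y\subset X\times X'$ a closed set, with $X,X'$ locally compact Hausdorff. Every continuous compactly supported section of the pullback of $\mathcal E$ to $Y$ is a uniform limit, with supports in a fixed compact set, of sums of sections $g(x)\varphi(x')$, where $g\in\Gamma_c(X,\mathcal E)$ and $\varphi\in C_c(X')$. This is the usual partition of unity and Stone–Weierstrass argument; see [MW, §1 and Appendix A]. We call it *approximation by products*.

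For (c) only, we also quote the following result.

**Crossed product isomorphism** [HKQW1, Lemma 7.2 and Theorem 7.3]. *If $G$ acts on $\mathcal A\to H$ by isomorphisms and $\lambda_H$ is invariant, then there is an induced action $\alpha$ of $G$ on $C^*(H,\mathcal A)$, and*

$$
C^*(H,\mathcal A)\rtimes_\alpha G\cong C^*(S(H,G),S(\mathcal A,G)),\tag{2}
$$

*where $S(H,G)$ has the Haar system $\lambda_H^t\times\lambda_G^{\rho(t)}$.*

## 3. The quotient

Put
$$
T=H^{(0)},\qquad K=G\backslash H,\qquad \mathcal B=G\backslash\mathcal A,\qquad U=[T]\subset K.
$$
Since $T$ is closed and invariant, $G$ acts principally on $T$, and the orbit map $q:T\to U$ is an open surjection.

The map $(x,t)\mapsto(x\cdot t,t)$ is a proper continuous bijection onto $T\times_UT$, hence a homeomorphism. So for $q(t')=q(t)$, the unique $\tau(t',t)\in G$ with $\tau(t',t)\cdot t=t'$ depends continuously on $(t',t)$.

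**Lemma 1.** *The map $a\mapsto(r(a),[a])$ is a homeomorphism of $\mathcal A$ onto*
$$
T\times_U\mathcal B=\{(t,[a]):q(t)=q(r(a))\}.
$$
*Likewise $H\cong T\times_UK$.*

*Proof.* If $q(t)=q(r(a))$, then $\tau(t,r(a))\cdot a$ is the unique element of $[a]$ with range $t$. So our continuous map is bijective. Its inverse, composed with the open surjection $(t,a)\mapsto(t,[a])$, is the continuous map $(t,a)\mapsto\tau(t,r(a))\cdot a$. Hence the inverse is continuous. The same proof applies to $H$. ∎

**Lemma 2.** *The space $K$ is a groupoid with unit space $U$, and $\mathcal B$ is a Fell bundle over $K$. The orbit maps preserve all operations, and $A(h)\to B([h])$ is an isometric isomorphism for each $h$.*

*Proof.* The maps $p,r,s$, inversion, involution, scalar multiplication and the norm are all equivariant or invariant, so they descend to the orbit spaces. Because orbit maps are open surjections, the descended maps are continuous (the norm is upper semicontinuous), and $p,r,s$ remain open. Second countability passes to the orbit spaces for the same reason.

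Let $b,c\in\mathcal B$ with $s(b)=r(c)$. Choose $a\in b$, let $a'$ be the unique element of $c$ with $r(a')=s(a)$, and put $bc=[aa']$. Replacing $a$ by $x\cdot a$ replaces $a'$ by $x\cdot a'$, so this is well defined. By Lemma 1, $a'$ depends continuously on $(a,c)$. Since $(a,c)\mapsto([a],c)$ is an open surjection, multiplication is continuous. Multiplication in $K$ is treated in the same way. So is addition in $\mathcal B$: there we take $r(a')=r(a)$, which forces $p(a')=p(a)$ by Lemma 1.

The map $A(h)\to B([h])$ is onto by equivariance of $p$, injective by Lemma 1, and linear and isometric by construction. A composable string in $K$ or $\mathcal B$ lifts, one term at a time, to a composable string in $H$ or $\mathcal A$. Hence the algebraic axioms are inherited. The fibre isomorphisms transport the C\*-algebra and imprimitivity bimodule axioms. Finally, the orbit map carries $N(V,\varepsilon)$ onto $N([V],\varepsilon)$, so these sets form a neighbourhood base at $0_{[h]}$. ∎

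## 4. Proof of (a)

Let $W=T\sqcup U$, and extend $q$ to $W\to U$ by the identity on $U$. Define

$$
\mathcal M=\{(v,b,w)\in W\times\mathcal B\times W:\ q(v)=r(b),\ q(w)=s(b)\},
$$

$$
(v,b,w)(w,c,w')=(v,bc,w'),\qquad (v,b,w)^*=(w,b^*,v).
$$

The same formulas with $K$ in place of $\mathcal B$ define a groupoid $M$ with unit space $W$. It is closed in $W\times K\times W$. Its range map $(v,k,w)\mapsto(v,k)\mapsto v$ is open, being a composite of pullbacks of $q$ and $r$.

The bundle $\mathcal M\to M$ is the pullback of $\mathcal B$ along the homomorphism $(v,k,w)\mapsto k$, so it is a Fell bundle. For $P,Q\in\{T,U\}$, let $M_{PQ}$ and $\mathcal M_{PQ}$ be the clopen parts where $v\in P$ and $w\in Q$. Thus $M_{UU}=K$ and $\mathcal M_{UU}=\mathcal B$.

**Step 1. The corner $\mathcal M_{TU}$ is an $\mathcal M_{TT}$–$\mathcal M_{UU}$ equivalence, with actions given by multiplication and inner products $ef^*$ and $e^*f$.**

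Put $Z=M_{TU}$. The maps $r:Z\to T$ and $s:Z\to U$ are open. They are onto because $(t,q(t),q(t))\in Z$ for all $t\in T$. The groupoids $M_{TT}$ and $M_{UU}$ act on $Z$ by multiplication, and these actions commute.

For the left action, $(\gamma,z)\mapsto(\gamma z,z)$ is a homeomorphism onto the closed set $\{(z',z):s(z')=s(z)\}$, with inverse $(z',z)\mapsto(z'z^{-1},z)$. So this action is principal, and its orbits are the fibres of $s$. The right action is symmetric. Hence $Z$ is a groupoid equivalence.

Now (E1) and (E2) hold because multiplication in $\mathcal M$ is continuous, bilinear, associative and submultiplicative, covers multiplication in $M$, and satisfies $(ef)^*=f^*e^*$. Condition (E3) is the imprimitivity bimodule axiom for the Fell bundle $\mathcal M$.

**Step 2. The corners $\mathcal M_{TU}$ and $\mathcal M_{TT}$ are $\mathcal A$ and $S(\mathcal A,G)$.**

Define

$$
\Psi(a)=(r(a),[a],[s(a)]),\qquad \Phi(a,x)=(r(a),[a],x^{-1}\cdot s(a)),
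$$

and use the same formulas on the bases. By Lemma 1, $\Psi:\mathcal A\to\mathcal M_{TU}$ is a homeomorphism.

The map $(a,x)\mapsto(a,x^{-1}\cdot s(a))$ is a homeomorphism onto $\{(a,t)\in\mathcal A\times T:q(s(a))=q(t)\}$, with inverse $(a,t)\mapsto(a,\tau(s(a),t))$. By Lemma 1 again, $\Phi:S(\mathcal A,G)\to\mathcal M_{TT}$ is a homeomorphism. The same holds on the bases, and both maps are linear isometries on fibres by Lemma 2.

The elements $\Phi(a,x)$ and $\Phi(b,y)$ are composable exactly when $s(a)=x\cdot r(b)$. In that case

$$
\Phi(a,x)\Phi(b,y)=(r(a),[a][b],y^{-1}\cdot s(b))=\Phi(a(x\cdot b),xy).
$$

Also

$$
\Phi(a,x)^*=(x^{-1}\cdot s(a),[a]^*,r(a))=\Phi(x^{-1}\cdot a^*,x^{-1}).
$$

So $\Phi$ is an isomorphism of Fell bundles, and Step 1 makes $\mathcal A$ an $S(\mathcal A,G)$–$\mathcal B$ equivalence.

It remains to read off the operations. Under the four conditions in (1), respectively,

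$$
\begin{aligned}
\Phi(a,x)\Psi(b)&=(r(a),[a][b],[s(b)])=\Psi(a(x\cdot b)),\\
\Psi(a)\Psi(b)^*&=(r(a),[a][b]^*,r(b))=\Phi(a(x\cdot b^*),x),\\
\Psi(a)[b]&=(r(a),[a][b],[s(b)])=\Psi(ab),\\
\Psi(a)^*\Psi(b)&=[a]^*[b]=[a^*b].
\end{aligned}
$$

These are the formulas (1), and (a) is proved. ∎

## 5. Haar systems

Assume the hypotheses of (b). For $t\in T$ and $u=q(t)$, §3 gives homeomorphisms

$$
r_H^{-1}(t)\to r_K^{-1}(u),\quad h\mapsto[h],\qquad\qquad r_G^{-1}(\rho(t))\to G\cdot t,\quad x\mapsto x^{-1}\cdot t.
$$

Let $\kappa^u$ and $\mu^u$ be the images of $\lambda_H^t$ and $\lambda_G^{\rho(t)}$. They have full support on these two sets. They depend only on $u$, by the $G$-invariance of $\lambda_H$ and the left invariance of $\lambda_G$, respectively.

Both families are continuous. To see this, let $f\in C_c(K)$ and $\chi,\varphi\in C_c(T)$. The functions
$$
h\mapsto\chi(r(h))f([h])\qquad\text{and}\qquad (t,x)\mapsto\chi(t)\varphi(x^{-1}\cdot t)
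$$
have compact support, by Lemma 1 and by properness. Integrating them shows that $\chi(t)\kappa^{q(t)}(f)$ and $\chi(t)\mu^{q(t)}(\varphi)$ are continuous in $t$. Since $\chi$ is arbitrary and $q$ is a quotient map, $\kappa^u(f)$ and $\mu^u(\varphi)$ are continuous in $u$.

The family $\kappa$ is left invariant because $h\mapsto[h]$ is a homomorphism. So it is a Haar system on $K$.

On $W=T\sqcup U$ put $\nu^u=\mu^u+\delta_u$, and define

$$
\int F\,d\lambda_M^v=\iint F(v,k,w)\,d\nu^{s(k)}(w)\,d\kappa^{q(v)}(k).
$$

This is a Haar system on $M$. Left invariance comes from $\kappa$. Full support and continuity are immediate on product functions $\chi(v)f(k)\varphi(w)$, and continuity extends by approximation by products.

This Haar system restricts to $\kappa$ on $M_{UU}$. By the definitions of $\kappa$ and $\mu$, its restriction to $M_{TT}$ corresponds under $\Phi$ to $\lambda_H^t\times\lambda_G^{\rho(t)}$.

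One could now finish as in [HKQW2]. By [MW, Theorem 6.4], equivalent Fell bundles over groupoids with Haar systems have Morita equivalent C\*-algebras. So (a) gives (b), even for an arbitrary Haar system on $K$, and (2) gives (c). The next section proves (b) without that theorem.

## 6. An elementary proof of (b)

Let $\Gamma_{PQ}\subset\Gamma_c(M,\mathcal M)$ consist of the sections supported in $M_{PQ}$, and write convolution as juxtaposition. Then $\Gamma_{PQ}\Gamma_{QR}\subset\Gamma_{PR}$ and $\Gamma_{PQ}^*=\Gamma_{QP}$. Let $C_P=C^*(M_{PP},\mathcal M_{PP})$, the C\*-completion of $\Gamma_{PP}$. By §§4–5, $C_T$ and $C_U$ are the two algebras in (b).

We show that $\Gamma_{TU}\cong\Gamma_c(H,\mathcal A)$, with inner products $\xi\eta^*$ and $\xi^*\eta$, is a pre-imprimitivity bimodule. It then completes to a $C_T$–$C_U$ imprimitivity bimodule [RW, Definition 3.9 and Proposition 3.12]. The algebraic axioms hold because $\Gamma_c(M,\mathcal M)$ is a \*-algebra. The remaining axioms are the following, for $\{P,Q\}=\{T,U\}$.

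1. The elements $\zeta\zeta^*$, for $\zeta\in\Gamma_{PQ}$, are positive in $C_P$ and span a dense subspace.
2. For $F\in\Gamma_{PP}$ and $\zeta\in\Gamma_{PQ}$, we have $\zeta^*F^*F\zeta\le\|F\|^2\zeta^*\zeta$ in $C_Q$.

**Proof of 1.** Fix $P$. For $Q\in\{T,U\}$, let $\Sigma_Q$ be the closed convex cone in $C_P$ generated by $\{\zeta\zeta^*:\zeta\in\Gamma_{PQ}\}$. Since $\Gamma_{PP}$ is dense in $C_P$, the cone $\Sigma_P$ is the whole positive cone. So it suffices to prove $\Sigma_T=\Sigma_U$.

For $g\in\Gamma_{PU}$, $\varphi\in C_c(T)$ and $m\in C(U)$, define $g\otimes\varphi\in\Gamma_{PT}$ and $gm\in\Gamma_{PU}$ by

$$
(g\otimes\varphi)(v,k,t)=g(v,k,q(t))\varphi(t),\qquad (gm)(v,k,u)=g(v,k,u)m(u).
$$

The convolution formula

$$
(\zeta\eta^*)(v,k,v')=\iint\zeta(v,l,w)\,\eta(v',k^{-1}l,w)^*\,d\nu^{s(l)}(w)\,d\kappa^{q(v)}(l)
$$

gives $g(g'm)^*=(g\overline m)g'^*$, and also

$$
(g\otimes\varphi)(g'\otimes\varphi')^*=(gm)g'^*,\qquad\text{where } m(u)=\int\varphi\,\overline{\varphi'}\,d\mu^u.\tag{3}
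$$

Let $\zeta=\sum_i g_i\otimes\varphi_i$ be a finite sum. The Gram matrix $m_{ij}(u)=\int\varphi_i\overline{\varphi_j}\,d\mu^u$ is positive semidefinite and continuous in $u$. Its positive square root $(n_{ij})$ is therefore continuous, and $m_{ij}=\sum_\ell n_{i\ell}\overline{n_{j\ell}}$. By (3),

$$
\zeta\zeta^*=\sum_{i,j}(g_im_{ij})g_j^*=\sum_\ell\Big(\sum_i g_in_{i\ell}\Big)\Big(\sum_j g_jn_{j\ell}\Big)^*\in\Sigma_U.
$$

Such sums $\zeta$ are $I$-norm dense in $\Gamma_{PT}$, by approximation by products. Hence $\Sigma_T\subset\Sigma_U$.

Conversely, let $g\in\Gamma_{PU}$. The family $\mu$ is continuous, each $\mu^u$ is nonzero, and $s(\operatorname{supp}g)$ is compact. So there are $\varphi_0\in C_c(T)$ and $\varepsilon>0$ such that $m_0(u)=\mu^u(|\varphi_0|^2)\ge\varepsilon$ on $s(\operatorname{supp}g)$. The function
$$
\varphi=\varphi_0\big/\sqrt{\max(m_0\circ q,\varepsilon)}
$$
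satisfies $\mu^u(|\varphi|^2)=1$ there. By (3), $gg^*=(g\otimes\varphi)(g\otimes\varphi)^*$. Hence $\Sigma_U\subset\Sigma_T$.

**Proof of 2.** Let $\omega$ be a state of $C_Q$. By 1, with $P$ and $Q$ interchanged, $\omega(\zeta^*\eta)$ is a semi-inner product on $\Gamma_{PQ}$. Its seminorm satisfies $|\zeta|_\omega\le\|\zeta\|_I$, and left multiplication by $F^*$ is adjoint to left multiplication by $F$.

If $|\zeta|_\omega\le1$, then Cauchy–Schwarz gives $|F\zeta|_\omega^2\le|F^*F\zeta|_\omega$ for every $F\in\Gamma_{PP}$. Iterating,

$$
|F\zeta|_\omega^{2^{n+1}}\le\big|(F^*F)^{2^n}\zeta\big|_\omega\le\|F\|_I^{2^{n+1}}\|\zeta\|_I.
$$

Taking roots and letting $n\to\infty$ gives $|F\zeta|_\omega\le\|F\|_I$. So left multiplication defines an $I$-norm decreasing \*-representation of $\Gamma_{PP}$ on the associated Hilbert space. By the definition of the C\*-norm, $|F\zeta|_\omega\le\|F\|\,|\zeta|_\omega$ for all $\zeta$. This holds for every state $\omega$, which proves 2.

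This proves (b), and (c) follows from (2). ∎

## 7. The action bundle form

**Corollary** ([HKQW2, Theorem 7.1]). *Let groupoids $G$ and $K$ have commuting actions on a locally compact Hausdorff space $T$. Suppose that $G$ acts principally, and that the moment map $q:T\to K^{(0)}$ is an open surjection whose fibres are the $G$-orbits. For a Fell bundle $p:\mathcal B\to K$, let*
$$
\mathcal B\rtimes T=\{(b,t):s(b)=q(t)\}
$$
*be its pullback to the action groupoid $K\rtimes T$. Then $\mathcal B\rtimes T$ is an $S(\mathcal B\rtimes T,G)$–$\mathcal B$ equivalence, with*

$$
\begin{aligned}
(b,t,x)\cdot(c,t')&=(bc,x\cdot t') &&\text{if } t=x\cdot p(c)\cdot t',\\
{}_L\langle(b,t),(c,t')\rangle&=(bc^*,x\cdot p(c)\cdot t',x) &&\text{if } t=x\cdot t',\\
(b,t)\cdot c&=(bc,p(c)^{-1}\cdot t) &&\text{if } s(b)=r(c),\\
\langle(b,t),(c,t')\rangle_R&=b^*c &&\text{if } p(b)\cdot t=p(c)\cdot t'.
\end{aligned}
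$$

*If $G$ has a Haar system and $K\rtimes T$ has a $G$-invariant one, then $C^*(K\rtimes T,\mathcal B\rtimes T)\rtimes_\alpha G$ is Morita equivalent to $C^*(K,\mathcal B)$.*

*Proof.* The operations in $\mathcal B\rtimes T$ are
$$
(b,p(c)\cdot t)(c,t)=(bc,t),\qquad (b,t)^*=(b^*,p(b)\cdot t).
$$
The action $x\cdot(b,t)=(b,x\cdot t)$ is by isomorphisms because the two actions on $T$ commute. It is principal because the action on $T$ is.

The projection $(b,t)\mapsto b$ is a pullback of $q$, hence an open surjection. Its fibres are the $G$-orbits, and it preserves all operations. The same holds on the bases. So it identifies $G\backslash(\mathcal B\rtimes T)$ with $\mathcal B$. Now apply the Theorem; the displayed formulas are (1). ∎

Taking $K=T=G$, with $k\cdot t=kt$ and $x\cdot t=tx^{-1}$, gives the form of the stabilization theorem stated in [HKQW2, Theorem 8.1].
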